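\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ILP}{\operatorname{ILP}}
\newcommand{\Even}{\operatorname{Even}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\title{Counting Solutions to Integer Programs\\ without the Steinitz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
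\maketitle

\begin{abstract}
Let $A\in\{-\Delta,\ldots,\Delta\}^{m\times n}$ and $\vb\in\Z^m$. Dadush, D\"urr,
Hamm, Schmidt and W\k{e}grzycki recently showed that the non-negative integer
solutions of $A\vx=\vb$ can be counted with
$\Oh(n\Delta)^m\log(n\Delta)\log(n\Delta\norm{\vb}_\infty)$ arithmetic operations.
We give a shorter proof whose only external ingredient is the Fast Fourier
Transform. A single loop counts the solutions in a large box and in the box of
twice the side length. If the two counts agree, they are the answer, and
otherwise the answer is infinite. The proof needs neither the Steinitz lemma nor
a separate test for cycles, and it treats all matrices alike.
\end{abstract}

\section{Introduction}

An integer program in standard form is given by a matrix
$A\in\{-\Delta,\ldots,\Delta\}^{m\times n}$ and a vector $\vb\in\Z^m$, where
$m,n,\Delta$ are positive integers. Its \emph{solutions} are the elements of
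\[
  \ILP(A,\vb)\coloneqq\{\vx\in\Z_{\ge0}^n : A\vx=\vb\}.
\]
We want to know how many there are, with $\infty$ as a possible answer.

For a fixed number of variables, Barvinok~\cite{Bar94} solved this problem in
polynomial time. For few constraints and small entries, feasibility can be
decided by the dynamic programs of Papadimitriou~\cite{Pap81}, Eisenbrand and
Weismantel~\cite{EW20}, and Jansen and Rohwedder~\cite{JR23}. Counting algorithms
that apply in this regime were given by Gribanov and Malyshev~\cite{GM22} and by
Gribanov, Shumilov, Malyshev and Zolotykh~\cite{GSMZ24}. Their bounds are stated
in terms of subdeterminants, and the better one translates to
$\Oh(n^{2m+4}m^{3m/2}\Delta^{3m})$ operations (see~\cite[Section~1]{DDHSW26}).
Dadush, D\"urr, Hamm, Schmidt and W\k{e}grzycki~\cite{DDHSW26} lowered the
exponents of both $n$ and $\Delta$ to $m$. In this note, we give a simpler proof
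of their result.

\begin{theorem}[{\cite[Theorem~1.1]{DDHSW26}}]\label{thm:main}
Given $A$ and $\vb$, the value $|\ILP(A,\vb)|\in\Z_{\ge0}\cup\{\infty\}$ can be
determined in $\Oh(n\Delta)^m\log(n\Delta)\log(n\Delta\norm{\vb}_\infty)$
arithmetic operations.\footnote{As in~\cite{DDHSW26}, arithmetic has unit cost,
including the arithmetic inside the FFT. The word RAM is treated at the end of
Section~\ref{sec:general}. The expression $\Oh(X)^m$ means $(CX)^m$ for an
absolute constant $C$, so it absorbs factors polynomial in $m$. In complexity
bounds, $\norm{\vb}_\infty$ and all logarithms are taken to be at least $1$.}
\end{theorem}

The only earlier proof we know is the one in~\cite{DDHSW26}. It uses the Steinitz
lemma to obtain short solutions and short \emph{cycles}, that is, nonzero
$\vy\in\Z^n_{\ge0}$ with $A\vy=\zero$. It then runs a dynamic program twice, for
the right-hand sides $\vb$ and $\zero$, and distinguishes three outcomes. The case
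$m=1$ is handled apart, by a gcd test and a second algorithm for non-negative
matrices.

We keep the recurrence behind that dynamic program and replace the rest by one
lemma: above an explicit threshold, doubling a box adds a solution if and only if
there are infinitely many solutions. One further step of the recurrence therefore
decides finiteness. Infeasible programs, zero columns, negative entries and $m=1$
need no special treatment. In place of the Steinitz lemma we use the triangle
inequality, in the form
\begin{equation}\label{eq:cube}
  \norm{A\vf}_\infty\le n\Delta\qquad\text{for all }\vf\in[0,1]^n.
\end{equation}
This one estimate bounds both the size of the tables and the number of steps.

Several of the ideas are borrowed. The recurrence in Section~\ref{sec:bounded} is
that of~\cite[Section~3]{DDHSW26} after a shift and a rescaling, and the
polynomial $Q$ and its computation also come from~\cite{DDHSW26}. Repeatedly
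multiplying and keeping one parity class of coefficients is the method of Bostan
and Mori~\cite{BM21} for linear recurrences. Reading $\vx$ one binary digit at a
time is familiar from automata for linear equations~\cite{BC96}; see
also~\cite{RW25}. In Section~\ref{sec:general} we apply the pigeonhole principle
to an increasing chain of lattice points near the segment from $\zero$ to $\vx$.
This idea is due to Pottier~\cite{Pot91}, who used it to bound minimal solutions
of homogeneous systems. Our contribution is the two-box test and the short proof
of Theorem~\ref{thm:main} that results from it.

\paragraph{Organization and Exposition.}
Section~\ref{sec:bounded} counts the solutions in a box, and
Section~\ref{sec:general} shows that two boxes suffice. No result
of~\cite{DDHSW26} or~\cite{Pot91} is assumed.

\section{Bounded ILP}\label{sec:bounded}

We begin with the numbers
\[
  N_k\coloneqq\bigl|\{\vx\in\ILP(A,\vb):\norm{\vx}_\infty<2^k\}\bigr|,
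  \qquad k=0,1,2,\ldots
\]
We compute them using Laurent polynomials, that is, finite sums
$\sum_{\vu\in\Z^m}c_{\vu}\vz^{\vu}$ with $\vz^{\vu}=z_1^{u_1}\cdots z_m^{u_m}$.
Such a polynomial is stored as an array indexed by the integer points of an
axis-parallel cube that contains its exponents.

\begin{lemma}[Fast Fourier Transform, {\cite[Chapter~30]{CLRS}}]\label{lem:fft}
Two Laurent polynomials in $m$ variables, each stored on a cube of side length at
most $\ell\in\Z_{\ge1}$, can be multiplied in $\Oh(\ell)^m\log\ell$ arithmetic
operations.
\end{lemma}

This is the univariate FFT in degree less than $(2\ell+1)^m$: translate both
arrays into $\{0,\ldots,\ell\}^m$ and substitute $z_i=w^{(2\ell+1)^{i-1}}$.

\begin{lemma}\label{lem:bounded}
For every $K\ge0$, the numbers $N_0,\ldots,N_K$ can be computed in a total of
$\Oh(n\Delta)^m\log(n\Delta)\,(K+\log n)$ arithmetic operations.
\end{lemma}

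\begin{proof}
For $\vu\in\Z^m$, let $p_k(\vu)$ be the number of $\vx\in\{0,\ldots,2^k-1\}^n$ with
$A\vx=\vb+2^k\vu$. With $\va_1,\ldots,\va_n$ denoting the columns of $A$, put
\[
  P_k\coloneqq\sum_{\vu\in\Z^m}p_k(\vu)\,\vz^{\vu}
  \qquad\text{and}\qquad
  Q\coloneqq\prod_{j=1}^n(1+\vz^{\va_j})=\sum_{\vd\in\{0,1\}^n}\vz^{A\vd}.
\]
Then $P_0=\vz^{-\vb}$, and $N_k$ is the constant term of $P_k$. Write
$\Even\bigl(\sum_{\vu}c_{\vu}\vz^{\vu}\bigr)\coloneqq\sum_{\vu}c_{2\vu}\vz^{\vu}$.

\begin{claim}\label{clm:step}
$P_{k+1}=\Even(P_kQ)$.
\end{claim}

\begin{proof}
Each $\vx\in\{0,\ldots,2^{k+1}-1\}^n$ can be written uniquely as $\vx'+2^k\vd$ with
$\vx'\in\{0,\ldots,2^k-1\}^n$ and $\vd\in\{0,1\}^n$. The equation
$A\vx=\vb+2^{k+1}\vu$ then reads $A\vx'=\vb+2^k(2\vu-A\vd)$. Hence
$p_{k+1}(\vu)=\sum_{\vd}p_k(2\vu-A\vd)$, which is the coefficient of $\vz^{2\vu}$
in $P_kQ$.
\end{proof}

If $p_k(\vu)\neq0$, then $\vu+\vb/2^k=A(\vx/2^k)$ for some $\vx$ with
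$\vx/2^k\in[0,1]^n$. By~\eqref{eq:cube}, we can therefore store $P_k$ on the cube of
side length $2n\Delta$ centered at $-\vb/2^k$. Likewise, $Q$ fits on the cube of the
same size centered at $\zero$. So each of the $K$ applications of
Claim~\ref{clm:step} takes $\Oh(n\Delta)^m\log(n\Delta)$ operations.

To obtain $Q$, multiply its $n$ factors along a balanced binary tree. The product
at a node with $s$ leaves has its exponents in $[-s\Delta,s\Delta]^m$ and costs
$\Oh(s\Delta)^m\log(n\Delta)$ operations. Summing over the nodes of one level, we
have $\sum s^m\le(\sum s)^m\le n^m$. Thus each of the $\Oh(\log n)$ levels also
takes $\Oh(n\Delta)^m\log(n\Delta)$ operations.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:general}

Let
\[
  R\coloneqq(2\norm{\vb}_\infty+2n\Delta+1)^m
\]
be the number of points in $\Z^m$ of $\ell_\infty$-norm at most
$\norm{\vb}_\infty+n\Delta$. This is the threshold for the two-box test.

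\begin{lemma}\label{lem:two-boxes}
Let $T\ge R$ be an integer, and suppose that some solution has $\ell_\infty$-norm
at least $T$. Then there are infinitely many solutions, and one of them satisfies
$T\le\norm{\vx}_\infty<2T$.
\end{lemma}

\begin{proof}
Among the solutions with $\norm{\vx}_\infty\ge T$, choose $\vx$ with
$\norm{\vx}_1$ minimum, and let $L\coloneqq\norm{\vx}_\infty$. Scale $\vx$ and round
every coordinate down:
\[
  \vx^{(j)}\coloneqq\lfloor (j/L)\,\vx\rfloor,\qquad j=0,1,\ldots,T.
\]
Then $\zero=\vx^{(0)}\le\vx^{(1)}\le\cdots\le\vx^{(T)}\le\vx$ coordinatewise, and
$\norm{\vx^{(j)}}_\infty=j$. Rounding subtracts a vector $\vf\in[0,1)^n$,
so~\eqref{eq:cube} gives
\[
  \norm{A\vx^{(j)}}_\infty=\norm{(j/L)\,\vb-A\vf}_\infty
  \le\norm{\vb}_\infty+n\Delta .
\]
Since $T+1>R$, there are $i<j$ with $A\vx^{(i)}=A\vx^{(j)}$. The integer vector
$\vy\coloneqq\vx^{(j)}-\vx^{(i)}$ satisfies
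\begin{equation}\label{eq:cycle}
  A\vy=\zero,\qquad \zero\le\vy\le\vx,\qquad 0<\norm{\vy}_\infty\le T.
\end{equation}
Hence $\vx-\vy,\ \vx,\ \vx+\vy,\ \vx+2\vy,\ldots$ are infinitely many solutions.
The first has smaller $\ell_1$-norm than $\vx$, so $\norm{\vx-\vy}_\infty<T$ by the
choice of $\vx$. It follows that
$\norm{\vx}_\infty\le\norm{\vx-\vy}_\infty+\norm{\vy}_\infty<2T$.
\end{proof}

\begin{algorithm}[ht]
\caption{Counting with two boxes}\label{alg:main}
\DontPrintSemicolon
\KwIn{$A\in\{-\Delta,\ldots,\Delta\}^{m\times n}$ with columns
  $\va_1,\ldots,\va_n$, and $\vb\in\Z^m$}
\KwOut{$|\ILP(A,\vb)|$}
$K\gets\lceil\log_2R\rceil$,\quad $Q\gets\prod_{j=1}^n(1+\vz^{\va_j})$,\quad
  $P_0\gets\vz^{-\vb}$\;
\lFor{$k=0,\ldots,K$}{$P_{k+1}\gets\Even(P_kQ)$}
$N_K,N_{K+1}\gets$ the constant terms of $P_K,P_{K+1}$\;
\leIf{$N_K=N_{K+1}$}{\Return $N_K$}{\Return $\infty$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
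Run Algorithm~\ref{alg:main}. If every solution has $\ell_\infty$-norm less than
$2^K$, then $N_K=N_{K+1}=|\ILP(A,\vb)|$. Otherwise, Lemma~\ref{lem:two-boxes} with
$T=2^K$ shows that $|\ILP(A,\vb)|=\infty$ and $N_K<N_{K+1}$. The output is correct
in both cases. As $K=\Oh(m\log(n\Delta\norm{\vb}_\infty))$,
Lemma~\ref{lem:bounded} bounds the number of operations by
\[
  \Oh(n\Delta)^m\log(n\Delta)\,(K+1+\log n)
  \le\Oh(n\Delta)^m\log(n\Delta)\log(n\Delta\norm{\vb}_\infty).\qedhere
\]
\end{proof}

The next two paragraphs are not needed for the operation count in
Theorem~\ref{thm:main}. They recover the two supplementary statements made
in~\cite{DDHSW26}.

\paragraph{Running Time Bound.}
All coefficients that occur are non-negative integers of size at most
$2^{n(K+1)}$, since each counts some vectors in $\{0,\ldots,2^{K+1}-1\}^n$. So they
have at most $\beta\coloneqq n(K+1)+1$ bits. Setting $w=2^\beta$ in the
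substitution after Lemma~\ref{lem:fft} turns a polynomial product into one product
of integers with $\Oh(\ell)^m\beta$ bits. The coefficients are the $\beta$-bit
blocks of the result. A word RAM with word size $\Omega(\log M)$ multiplies $M$-bit
integers in time $\Oh(M)$~\cite[Section~4]{Fur14}. Thus the factor $\log\ell$ in
Lemma~\ref{lem:fft} becomes $\beta$, and Algorithm~\ref{alg:main} runs in time
\[
  \Oh(n\Delta)^m\,\beta\,(K+1+\log n)
  \le n\cdot\Oh(n\Delta)^m\log^2(n\Delta\norm{\vb}_\infty).
\]
This exceeds the bound of Theorem~\ref{thm:main} by a factor of
$\Oh(n\log\norm{\vb}_\infty)$, which is within the overhead stated
in~\cite{DDHSW26}.

\paragraph{Removing a Factor $\log n$ for $m\ge2$.}
Lemma~\ref{lem:two-boxes} remains true if $n$ is replaced, in the definition of $R$,
by the number of distinct columns, which is at most $(2\Delta+1)^m$. To see this,
merge equal columns and add up the corresponding entries of $\vx$. Construct $\vy$
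for the merged system, and split its entries among the copies so that
$\zero\le\vy\le\vx$. Then~\eqref{eq:cycle} still holds. We may therefore take
$K=\Oh(m^2\log(\Delta\norm{\vb}_\infty))$. Moreover, depth $\lambda$ of the tree for
$Q$ has at most $2^\lambda$ nodes with $s\le2n/2^\lambda$ leaves each, so for $m\ge2$
the costs of the levels are bounded by a decreasing geometric series. In that case
$\Oh(n\Delta)^m\log(n\Delta)\log(\Delta\norm{\vb}_\infty)$ operations suffice.

\section{Conclusion}

The proof of Theorem~\ref{thm:main} rests on binary expansion, the pigeonhole
principle and the FFT, and the FFT matters only for speed. If we instead multiply
$P_k$ by the $n$ binomials $1+\vz^{\va_j}$ one after another, the coefficients are
only ever added, and Algorithm~\ref{alg:main} takes
$n\cdot\Oh(n\Delta)^m\log(n\Delta\norm{\vb}_\infty)$ operations. Conditional lower
bounds on the dependence on $m$ and $\Delta$ are discussed
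in~\cite[Section~4]{DDHSW26}; see also~\cite{JR23,KPW20}.

\paragraph{AI Disclosure.}
This note was written by an AI model.

\end{document}
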